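\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tW}{\widetilde W}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rmk}{\smallskip\noindent{\bf Comment.\ }}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\epsilon}\def\la{\lambda}\def\om{\omega}\def\si{\sigma}
\def\De{\Delta}\def\Si{\Sigma}\def\Ga{\Gamma}

\title[Non-gatherable triples in all types]
{Non-gatherable triples for arbitrary affine root systems
and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
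\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Cherednik and Schneider \cite{CS2} found all minimal {\em non-gatherable
triples}, NGT, for the classical affine root systems, after treating the
nonaffine case in \cite{CS1}. Such triples arose in \cite{Ch} in the study
of intertwiners of double affine Hecke algebras. The completeness proof in
\cite{CS2} rests on a planar model of the classical types. For the
exceptional affine systems, that paper gives a general form of the elements
(Theorem 2.6 there) and leaves the classification open. We know of no later
solution.

We classify the minimal NGT for {\em all} reduced irreducible affine root
systems by one construction (Theorem \ref{MAIN}). They form finitely many
families, each indexed by a tuple of non-negative integers. The number of
minimal NGT of length at most $L$ is asymptotic to $cL^d$ with $c>0$, where
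$$
\begin{array}{c|ccccccc}
R&B_n,C_n\ (n\ge3)&D_n\ (n\ge 4)&E_6&E_7&E_8&F_4&G_2\\ \hline
d&n-2&n-3&4&6&8&3&1
\end{array}
$$
For affine $G_2,F_4,E_6$ we write out the complete lists. For $E_7$ and
$E_8$ we leave the answer in the form of Theorem \ref{MAIN}: the families
of top dimension alone number $524$ and $574370$. In affine $E_8$, and in no
other affine type, a positive proportion of all elements are minimal NGT.

We then pass to an arbitrary Coxeter group of finite rank and prove that
{\em all but finitely many minimal NGT lie in its irreducible affine standard
parabolic subgroups} (Theorem \ref{COX}). So the same construction describes
them up to a finite set, which we do not determine. No computer calculations
are used.
\medskip

{\bf Basic definitions.}
Let $\la(w)$ be the set of positive roots made negative by $w$. A reduced
decomposition $w=s_{i_l}\cdots s_{i_1}$ orders it as the {\em $\la$-sequence}
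$\al_{i_1},s_{i_1}(\al_{i_2}),\ldots$\,. An element $w\ne1$ has
{\em non-movable endpoints} if all its $\la$-sequences have the same first
root $\al$ and the same last root $\be$. It is a {\em minimal NGT} if,
moreover, $(\al,\be)<0$.

In the affine case with $|\al|=|\be|$, the inequality means that $\al+\be$ is
a root of the same length, as required in \cite{CS2}. We also allow
$|\al|\ne|\be|$ and call such NGT {\em mixed}. The definition depends only on
the Coxeter system, so we use non-twisted affine roots. The twisted
$\widetilde B_n,\widetilde C_n$ of \cite{CS2} correspond to our $C_n,B_n$.
In the extended affine Weyl group one simply multiplies our elements by
those of length zero.

Contrary to the introduction of \cite{CS2}, NGT exist for affine $G_2$, and
mixed NGT exist for $F_4$. Direct examples are given at the end of
Section \ref{sec:lists}.
\medskip

{\bf Vertices and shards.}
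An element with non-movable endpoints is the shortest representative of a
double coset of two maximal parabolic subgroups. Hence it is the relative
position of two vertices of alcoves. The difficulty is to find the pairs of
vertices for which $(\al,\be)<0$. We choose the hyperplanes of $\al$ and $\be$
first, and recover the vertices from certain polytopes in them. These are a
version of Reading's {\em shards}, with the base chamber moved to infinity.
Proposition \ref{SHARD} is modeled on his bijection between shards and
join-irreducible elements \cite{Re}; see \cite{RS} for infinite groups.
\medskip

{\bf Relation to other work.}
Triples that cannot be made consecutive also appear in \cite{GL}, as
non-contractible inversion triples. Elements with non-movable endpoints are
often called bigrassmannian; see \cite{JM} for finite Weyl groups. Theorem
\ref{COX} is in the spirit of Caprace's theorems \cite{Ca}, where affine
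parabolic subgroups are the only obstruction to finiteness. Its proof uses the
dominance order of Brink and Howlett \cite{BH} and limits of normalized roots,
as in \cite{HLR}.

\section{Affine Weyl groups}

Let $R\subset V=\R^n$ be a reduced irreducible root system, with Weyl group
$W$, highest root $\theta=\sum n_i\al_i$ and simple roots numbered as in
\cite{Bo}. We denote by $\om_i$ the fundamental {\em coweights}, so that
$(\al_i,\om_j)=\de_{ij}$. The coweight and coroot lattices are $P^\vee$ and
$Q^\vee$. Roots are written as $a=\sum a_i\al_i$, or as strings
$a_1\cdots a_n$. Points are written as $x=\sum x_i\om_i$.

\subsection{Alcoves and flats}
The affine root $[a,k]$, for $a\in R$ and $k\in\Z$, is the function
$z\mapsto(a,z)+k$; we call $a$ its {\em gradient}. The zero hyperplanes of
these functions cut $V$ into open simplices, the {\em cells}. The cells of
dimensions $n$ and $0$ are the {\em alcoves} and the {\em vertices}. The group
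$\tW=W\ltimes Q^\vee$ acts simply transitively on the alcoves. The fundamental
alcove $C_0$ has vertices $0$ and $\om_i/n_i$. The arrangement is also
preserved by $P^\vee$ and by $-1$.

The set $\la(w)$ consists of the affine roots positive on $C_0$ and negative
on $w^{-1}C_0$. Such a root can be made first exactly when it defines a wall of
$C_0$, and last exactly when it defines a wall of $w^{-1}C_0$.

A {\em flat} is a nonempty intersection of root hyperplanes, or $V$ itself.
For a cell or a flat $G$, let $R_G$ consist of the gradients of the affine
roots vanishing on $G$. It is a root system of rank $\operatorname{codim}G$,
with positive roots $R_G\cap R_+$ and Weyl group $W_G$. The pointwise
stabilizer of a cell $G$ in $\tW$ is a reflection group, identified with $W_G$
by taking linear parts. Each of its chambers contains exactly one alcove with
face $G$. See \cite{Bo,Hu}.

We need two facts about $\la(s_a)\subset R_+$ for $a\in R_+$. First, for
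$a\in R_G$,
\begin{equation}\label{simple}
a\text{ is simple in }R_G\iff\la(s_a)\cap R_G=\{a\}.
\end{equation}
Second, the span of a $\la$-set is generated by simple roots, as one sees from
a $\la$-sequence. Therefore
\begin{equation}\label{span}
\al_i\in\operatorname{span}\la(s_a)\quad\text{whenever }a_i>0.
\end{equation}

\subsection{Pairs of vertices}
Let $x\ne y$ be vertices. Let $\De$ and $\De'$ be the cells containing the
points of the open segment $xy$ that are close to $x$ and to $y$. Both cells
lie in precisely the root hyperplanes that contain $x$ and $y$, so they have
the same stabilizer $\Ga$. In a chamber of $\Ga$ take the alcoves $C$ and $D$
with faces $\De$ and $\De'$, and write
$$
C=gC_0,\qquad D=gw^{-1}C_0\qquad(g,w\in\tW).
$$
The element $w=w(x,y)$ does not depend on the chamber.

Let $a$ be the gradient of the wall of $C$ opposite to $x$, taken positive at
$x$. Let $b$ be the gradient of the wall of $D$ opposite to $y$, taken negative
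at $y$. As the chamber varies, $a$ and $b$ run over two $\Ga$-orbits, denoted
by $\cA$ and $\cB$.

\begin{proposition}\label{PAIRS}
(i) The set $g\la(w)$ consists of the affine roots $f$ with $f(x)>0>f(y)$. The
map $(x,y)\mapsto w(x,y)$ is a bijection from the $\tW$-orbits of ordered pairs
of vertices not belonging to a common closed alcove onto the elements with
non-movable endpoints.

(ii) For any vertices $x\ne y$, the element $w(x,y)$ is a minimal NGT if and
only if $(a',b')<0$ for some $a'\in\cA$ and $b'\in\cB$.
\end{proposition}

\begin{proof}
(i) Let $f$ be positive on $C$ and negative on $D$. Then $f(x)\ge0\ge f(y)$.
If $f(x)=0$, then $f\ge0$ on $\De$ gives $f(y)=0$. This is impossible, since
$C$ and $D$ lie in one chamber of $\Ga$. Likewise $f(y)\ne0$. The opposite
inclusion is obvious.

It follows that $w=1$ exactly when $x,y$ belong to a common closed alcove.
Otherwise, the only walls of $C$ and of $D$ that separate them are those
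opposite to $x$ and to $y$. So the endpoints are non-movable, and $w$
determines $(g^{-1}x,g^{-1}y)$.

Conversely, let $w$ have non-movable endpoints. Put $C=C_0$, $D=w^{-1}C_0$, and
let $x,y$ be their vertices opposite to the separating walls. The walls of $C$
through $x$ do not separate $C$ from $D$. Hence $\overline C$ contains the
beginning of the segment $xy$; similarly, $\overline D$ contains its end. Any
affine root that vanishes at $x$ and is positive on $C$ is a non-negative
combination of those walls, so it is positive on $D$. Thus $C,D$ lie in one
chamber of $\Ga$, and $w=w(x,y)$.

(ii) The walls of the chosen chamber of $\Ga$ are walls of both $C$ and $D$.
Their inward gradients $c$ therefore satisfy $(a,c)\le0\le(b,c)$. So $a$ is
antidominant and $b$ is dominant for $\Ga$, and $(a,b)$ is the minimum of the
inner product on $\cA\times\cB$. If $w\ne1$, it equals the inner product of the
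endpoints. If $w=1$, then $a$ and $-b$ are inward gradients of distinct walls
of $C$, and $(a,b)\ge0$.
\end{proof}

\section{General theory of NGT}

\subsection{Shards}
Let $\emptyset\ne I\subset\{1,\ldots,n\}$. Let $J$ be its complement, and
$R_J,W_J$ the corresponding parabolic subsystem and subgroup. Put
$$
V_I=\bigoplus_{i\in I}\R\om_i,\qquad P_I=\bigoplus_{i\in I}\Z\om_i,\qquad
\rho_I=\sum_{i\in I}\om_i.
$$
The restriction of a root $a$ to $V_I$ is $\bar a=(a_i)_{i\in I}$.

Fix a flat $Y$ that is a translate of $V_I$. Such flats correspond to the
vertices of the affine arrangement of $R_J$. So, up to $W_J\ltimes P^\vee$,
\begin{equation}\label{flats}
Y=V_I+\textstyle\sum_j\om_j/n'_j,
\end{equation}
where at most one $j$ is taken from each component of $J$, and $n'_j$ is the
coefficient of $\al_j$ in the highest root of that component. If all components
have type $A$, then $Y$ is a $P^\vee$-translate of $V_I$.

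A {\em wall of $Y$} is a flat $H\subset Y$ of codimension one in $Y$. For any
cell or flat $G\subset Y$, the system $R_Y=R_G\cap\rho_I^\perp$ is a standard
parabolic subsystem of $R_G$. In particular, $R_H$ has exactly one simple root
$a_H$ outside $R_Y$. We call $H$ {\em full} if all entries of $\bar a_H$ are
positive. The {\em shards} of $H$ are the connected components of
$$
\{z\in H\mid (c,z)\notin\Z\ \text{ for all }c\in\la(s_{a_H}),\ c\ne a_H\}.
$$

A {\em $Y$-alcove} is a cell open in $Y$. Its wall $H$ is a {\em floor} if
$a_H$ is greater on the cell than on $H$. For a vertex $x\in Y$, let $\De_x$ be
the $Y$-alcove containing $x-\ep\rho_I$ for small $\ep>0$. Let $F_x$ be its
facet opposite to $x$, and $H_x$ the wall containing $F_x$.

\begin{proposition}\label{SHARD}
The wall $H_x$ is full, and $F_x$ lies in one of its shards. This gives a
bijection from the vertices in $Y$ onto the shards of all full walls of $Y$.
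These shards are bounded.
\end{proposition}

\begin{proof}
No wall of $\De_x$ through $x$ is a floor. The outward normals of these walls
therefore form a basis of $V_I^*$ with non-negative entries. The inward normal
of $H_x$ is their combination with positive coefficients, so all its entries
are positive. Thus $H_x$ is full and is the only floor of $\De_x$. Conversely,
a $Y$-alcove with a single floor equals $\De_x$ for the opposite vertex $x$.

Let $H$ be a full wall. For a cell $G\subset H$ and $z\in G$, let $G^+$ be the
$Y$-alcove containing $z+\ep\rho_I$. It is the only $Y$-alcove with face $G$
whose walls through $G$ are all floors. These walls are defined by the simple
roots of $R_G$ outside $R_Y$. If one of these roots lies in $R_H$, then it is
simple there and equals $a_H$. By (\ref{simple}), we conclude that $H$ is a
wall of $G^+$ if and only if $G$ lies in a shard. This applies, in particular,
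to all cells open in $H$.

Fix a shard $\Si\subset H$. By (\ref{span}), the restrictions of the roots in
$\la(s_{a_H})$ span $V_I^*$. So $\Si$ is a bounded open convex polytope in $H$,
and a finite union of cells. By the previous paragraph, these cells $G$
correspond bijectively to the pairs $(F,T)$, where $F\subset\Si$ is a cell open
in $H$ and $T$ is a set of floors of $F^+$ other than $H$. Namely, $G^+=F^+$,
and $G$ is the face cut out by $H$ and $T$. This face exists because the walls
of a bounded cell cannot all be floors. Taking the Euler characteristic of
$\Si$, we obtain
$$
1=\sum_{G\subset\Si}(-1)^{\dim H-\dim G}=\sum_F\sum_T(-1)^{|T|}.
$$
The inner sum is $1$ if $H$ is the only floor of $F^+$, and $0$ otherwise. So
$\Si$ contains exactly one facet $F_x$.
\end{proof}

We call this vertex $x$ the {\em top} of $\Si$. The {\em bottom} of $\Si$ is
the vertex $y\in Y$ such that $-y$ is the top of $-\Si\subset-Y$. The next
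lemma makes these notions easy to compute. The conjugacy in its last part is
well known \cite{ABS}.

\begin{lemma}\label{THETA}
Let $x\in Y$ be a vertex, of order $m$ modulo $P^\vee$.

(i) In the alcoves with face $\De_x$, the inward gradients of the walls opposite
to $x$ form the orbit $W_Ya_{H_x}$.

(ii) Among the roots $a$ with $(a,x)\in\frac1m+\Z$ there is a highest one,
$\theta_x$. It belongs to $W_Ya_{H_x}$.

(iii) If $H$ is a wall of $Y=V_I$, then $W_Ya_H$ consists of all roots of
maximal length among those with restriction $\bar a_H$.
\end{lemma}

\begin{proof}
Put $\rho=\om_1+\cdots+\om_n$. For $z\in F_x$, the alcove containing
$z+\ep\rho$ has the face $\De_x$. Its walls through $F_x$ are given by the
simple roots of $R_{H_x}$. The one opposite to $x$ does not contain $Y$, so its
gradient is $a_{H_x}$. This proves (i).

The alcove containing $x-\ep\rho$ also has the face $\De_x$. Its wall $f$
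opposite to $x$ satisfies $f(x)=1/m$, as one sees for the vertices of $C_0$.
Any affine root with this value at $x$ is $f$ plus a non-negative combination of
the other walls, whose gradients are negative roots. This proves (ii).

In (iii), we have $W_Y=W_J$. A root with restriction $\bar a_H$ lies in $R_H$
and contains $a_H$ with coefficient $1$. Short simple roots occur in long roots
with coefficients divisible by $2$ or $3$, so $a_H$ has maximal length. Suppose
that $c\ne c'$ are $W_J$-dominant roots of this length and this restriction.
Their projections to $V_I$ are equal and nonzero, and their projections to
$V_I^\perp$ are dominant. Hence $(c,c')>0$ and $c-c'\in R_J$. We may assume
$c-c'>0$. Then $(c',c-c')<0$ contradicts the dominance of $c'$.
\end{proof}

\subsection{The classification theorem}
The construction depends on the following data:
\smallskip

($a$) a nonempty set $I$ and a flat $Y$ that is a translate of $V_I$;

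($b$) two full walls $H,H'$ of $Y$ such that $(a_H,b)<0$ for some
$b\in W_Ya_{H'}$;

($c$) any shard of $H$, with top $x$, and any shard of $H'$, with bottom $y$;

($d$) any nonzero dominant vector $v\in x-y+P_I$.
\smallskip

There are finitely many flats in ($a$) modulo $P^\vee$. Each has finitely many
full walls and shards modulo $P_I$.

For example, take $E_6$ and $Y=\R\om_4$. The vertices in $Y$ are $t\om_4$ with
$t\in\{0,\frac13,\frac12,\frac23\}+\Z$. Each is a full wall and its own shard,
and $\bar a_H$ is the denominator of $t$. The walls $t=0$ and $t=\frac12$
satisfy ($b$), since $111111+011210=\theta$. Then $x=y=\om_4/3$, and $v$ is any
positive integral multiple of $\om_4$.

\begin{theorem}\label{MAIN}
(i) The minimal NGT in $\tW$ are exactly the elements $w(x,x-v)$ for the data
$(a,b,c,d)$. Two of them, $w(x,x-v)$ and $w(x',x'-v')$, coincide if and only if
$v=v'$ and $x'\in u(x)+Q^\vee$ for some $u\in W$ fixing $v$.

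(ii) A nonempty set $I$ occurs in such data if and only if it is contained in
one of the following sets:
\begin{equation}\label{sets}
\begin{array}{llll}
B_n,C_n:&\{2,\ldots,n-1\},\quad&E_6:&\{2,3,4,5\},\\
D_n:&\{2,\ldots,n-2\},&E_7:&\{1,\ldots,6\},\\
F_4:&\{1,2,3\},\ \{2,3,4\},\quad&E_8:&\{1,\ldots,8\},\\
G_2:&\{1\},\ \{2\}.
\end{array}
\end{equation}
There are no such data for $A_n$ and $B_2$. Mixed NGT require $R=F_4$ and
$I\subset\{2,3\}$.
\end{theorem}

\subsection{Proof}\label{sec:proof}
Given the data, translate the second shard by $P_I$ so that $y=x-v$. The
outward normals of $\De_x$ at $x$ are non-negative on $v$. Hence
$x-\ep v\in\overline{\De}_x$, and any alcove with face $\De_x$ has the face
$\De$. Lemma \ref{THETA}(i) gives $W_Ya_H\subset\cA$. Applied to $-y$, it gives
$W_Ya_{H'}\subset\cB$. So $w(x,y)$ is a minimal NGT by Proposition
\ref{PAIRS}(ii).

Conversely, let $w(x,y)$ be a minimal NGT, and $Y$ the smallest flat containing
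$x$ and $y$. The direction space of $Y$ is a union of closed faces of Weyl
chambers, each spanning it. One of them contains $v=x-y$. Applying an element
of $W$, we may assume that this face is generated by the $\om_i$ for $i$ in
some set $I$. The cell $\De$ is open in $Y$ and meets $\overline{\De}_x$, so
$\De=\De_x$. Similarly $\De'=-\De_{-y}$. Put $H=H_x$ and $H'=-H_{-y}$. Then
$\cA=W_Ya_H$ and $\cB=W_Ya_{H'}$. Propositions \ref{PAIRS}(ii) and \ref{SHARD}
now provide ($b$) and ($c$). The criterion for coincidence follows from
Proposition \ref{PAIRS}(i), since a $W$-orbit contains only one dominant
vector. This proves (i).
\smallskip

Let $a=a_H$ and $b$ be as in ($b$). Then $a_i,b_i\ge1$ for $i\in I$. If
$|a|=|b|$, then $a+b$ is a root of the same length, with coroot
$a^\vee+b^\vee$. Let $c$ be the dominant root of this length. For $i\in I$, the
coefficients of $\al_i$ in $c$ and of $\al_i^\vee$ in $c^\vee$ must both be at
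least $2$. These conditions give (\ref{sets}). For $F_4$, the first set comes
from long roots and the second from short ones.

If $|a|\ne|b|$, say $a$ is long, then $s_b(a)$ is $a+2b$, or $a+3b$ for $G_2$.
Its coefficients on $I$ are at least $3$, respectively $4$. This leaves only
$F_4$ with $I\subset\{2,3\}$.

It remains to realize each $I$. Take $Y=V_I$ and the following pair $a,b$:
$$
\begin{array}{ll}
B_n,C_n,D_n:&\ep_1-\ep_n,\ \ \ep_2+\ep_n;\\
E_n:&\sum\al_i,\ \ \theta-\sum\al_i;\\
F_4:&1122,\ 1220\ \text{ if }4\notin I;\qquad 1111,\ 0121\ \text{ if }4\in I;\\
G_2:&10,\ 11\ \text{ if }I=\{1\};\qquad 01,\ 31\ \text{ if }I=\{2\}.
\end{array}
$$
In each case $(a,b)<0$, and $\bar a,\bar b$ have positive entries. Let
$H=\{z\in V_I\mid(a,z)=1\}$. Then $a\in R_H$, so $\bar a$ is a positive integral
multiple of $\bar a_H$. Since $a_H$ takes an integral value on $H$, we get
$\bar a=\bar a_H$. If $a$ is short, then $\bar a$ has the entry $1$ at a short
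simple root, so no long root has this restriction. Thus $a\in W_Ya_H$ by Lemma
\ref{THETA}(iii). Define $H'$ from $b$ in the same way. Then ($b$) holds.\qed

\subsection{Families}
Let $w=w(x,x-v)$ be a minimal NGT with $v$ dominant. Its {\em direction set} is
$I=\{i\mid v_i>0\}$. Its {\em family}, of dimension $|I|$, consists of the
elements $w(x,x-v')$ with $v'\in v+P_I$ and $v'_i>0$ for all $i\in I$. Let $M_I$
be the number of families with direction set $I$, and put
$\ell_i=\sum_{a\in R_+}a_i$.

\begin{theorem}\label{FAM}
The set of minimal NGT is a disjoint union of finitely many families, and
$M_I>0$ exactly for the sets $I$ from Theorem \ref{MAIN}(ii). The series
$\sum q^{l(w)}$ over a family equals $q^{l_0}/\prod_{i\in I}(1-q^{\ell_i})$,
where $l_0$ is the least length in it. If $R\ne A_n,B_2$ and $d$ is the size of
the sets in (\ref{sets}), then the number of minimal NGT of length at most $L$
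is asymptotic to
$$
\frac{L^d}{d!}\,\sum_{|I|=d}\frac{M_I}{\prod_{i\in I}\ell_i}\,.
$$
\end{theorem}

\begin{proof}
Passing from $v$ to $v'$ preserves $\De$ and translates $\De'$ by a coweight.
So $\cA,\cB$ are unchanged, and the family consists of minimal NGT. By
Proposition \ref{PAIRS}(i), different $v'$ give different elements, and two
families are equal or disjoint. The same proposition gives
$$
l(w)=\sum_{a\in R_+}\#\{k\in\Z\mid(a,x-v)<k<(a,x)\}.
$$
Hence adding $\om_i$ to $v$, for $i\in I$, adds $\ell_i$ to the length. Each
family has exactly one element with $0<v_i\le1$ for all $i\in I$. These
elements have bounded length, so there are finitely many families. The
direction set of $w(x,x-v)$ is contained in the set from ($a$), and equals it
for suitable $v$ in ($d$). This gives the claim about $M_I$. The asymptotic
formula follows by counting lattice points in simplices.
\end{proof}

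\section{NGT of types $G_2,F_4,E_6$}\label{sec:lists}

For vertices $x,z$, let $[I;x,z]$ be the set of all $w(x',x'-v)$ such that
$v\in V_I$ is nonzero and dominant and, modulo $P^\vee$,
$$
v\equiv x+z,\qquad x'\equiv x\ \text{ or }\ x'\equiv z.
$$
Thus $z$ stands for $-y$. For $F_4$, we write points as $(x_1x_2x_3x_4)$ and put
\begin{gather*}
p=\tfrac13(0100),\quad q_1=\tfrac13(1210),\quad q_2=\tfrac13(2010),\quad
q_3=\tfrac13(0020),\\
r_0=\tfrac14(0010),\quad r_1=\tfrac14(0231),\quad r_2=\tfrac14(0203),\\
r_3=\tfrac14(0033),\quad r_4=\tfrac14(0021).
\end{gather*}
For $E_6$, we write $(x_2x_3x_4x_5)$, with $x_1=x_6=0$, and put
$$
p=\tfrac13(0010),\quad q_1=\tfrac13(1121),\quad q_2=\tfrac13(2101),\quad
q_3=\tfrac13(0202).
$$

\begin{theorem}\label{LISTS}
(i) The minimal NGT of affine $G_2$ are the reflections in the affine roots
$[2\al_1+\al_2,k]$ and $[3\al_1+2\al_2,k]$ for $k\ge0$.

(ii) The minimal NGT of affine $F_4$ and $E_6$ form the union of the sets
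$[I;x,z]$ from the following tables.
$$
\begin{array}{cl|l|l|l|l}
F_4:\quad&I&x&z&\theta_x&\theta_z\\ \cline{2-6}
&123&p&q_1,q_2,q_3&1122&1222\\
&23&p&p&1122&1122\\
&13&q_2,q_3&q_2,q_3&1222&1222\\
&12&p&2p&1122&1242\\
&1&\om_1/2&\om_1/2&1342&1342\\
&234&r_0&r_1,r_2&1111&1121\\
&23&r_0&r_0&1111&1111\\
&24&r_2&r_2&1121&1121\\
&34&r_0&r_3,r_4&1111&1221\\
&4&\om_4/2&\om_4/2&1231&1231\\
&23&p&r_0&1122&1111\\
&3&q_3&r_0&1222&1111\\ \cline{2-6}
&1&(\om_1+\om_3)/2&(\om_1+\om_3)/2&1342&1342\\
&4&r_4&-r_4&1221&1231
\end{array}
$$
$$
\begin{array}{cl|l|l|l|l}
E_6:\quad&I&x&z&\theta_x&\theta_z\\ \cline{2-6}
&2345&p&q_1,q_2,q_3&111111&111211\\
&345&p&p&111111&111111\\
&234&p&\om_3/2&111111&111221\\
&245&p&\om_5/2&111111&112211\\
&235&q_2,q_3&q_2,q_3&111211&111211\\
&24&p&2p&111111&112221\\
&23&\om_3/2&\om_3/2&111221&111221\\
&25&\om_5/2&\om_5/2&112211&112211\\
&2&\om_2/2&\om_2/2&112321&112321
\end{array}
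$$
\end{theorem}

\begin{proof}
(i) Here $Y=\R\om_i$, and ($b$) forces $\bar a_H=\bar a_{H'}=1$. So
$x\equiv z\equiv\om_i/n_i$. The stated reflections are involutions whose
$\la$-sets contain only one simple root, $\al_1$ and $\al_2$ respectively. They
send $x=\om_i/n_i$ to $x-(k+2/n_i)\om_i$. Hence they are exactly the elements
$w(x,x-v)$.

(ii) First let $Y=V_I$. By Lemma \ref{THETA}, the root $\theta_x$ is the
$W_J$-dominant root of maximal length with restriction $\bar a_H$, and
similarly for $\theta_z$ and $H'$. In ($b$), either $a+b$ is a root of the same
length as $a$ and $b$, or we are in the mixed case and $a+2b$ is a root, with
$a$ the long one. So we decompose the restricted roots as $\bar a+\bar b$, or
$\bar a+2\bar b$, with positive entries. The tables of roots in \cite{Bo} show
that $\{\theta_x,\theta_z\}$ is then one of the listed pairs, and that $I$ is
contained in the listed set. The last two rows for $F_4$ are not used here.
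Conversely, ($b$) holds in all these rows. This is shown by the pairs $a,b$
from Section \ref{sec:proof} together with
$$
(1122,0120),\quad(1111,0110),\quad(1122,0110),\quad(111111,001110).
$$

To find all vertices with a given $\theta_x$, take the largest set $I$ listed
with this root. Then $\bar\theta_x$ has an entry $1$, so the corresponding walls
$H$ are $P_I$-translates of each other. By Proposition \ref{SHARD}, we must
count the regions cut out by $\la(s_{a_H})\setminus\{a_H\}$ in the torus
$H/(P_I\cap a_H^\perp)$. Up to sign, these roots give a system of coordinates
$u_k\in\R/\Z$ on the torus. There is one further function in four cases only:
$$
\begin{array}{l|l|l|l|c}
\theta_x&a_H&u_k&\text{further function}&\text{regions}\\ \hline
1222&1220&\al_2,\ \al_2+\al_3&2u_2-u_1&3\\
1121&0121&\al_3,\ \al_4&u_1+u_2&2\\
1221&0121&\al_3&2u_1&2\\
111211&011210&\al_4+\al_j\ (j=2,3,5)&u_1+u_2+u_3&3
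\end{array}
$$
In the other cases there is one region. The listed points are vertices with the
stated $\theta_x$, and their number is right. So none is missing.

By (\ref{flats}), other flats arise only for $F_4$ with $I=\{1\}$ or $\{4\}$.
Since $s_3s_4(\om_4/2)\equiv\om_3/2$, three lines remain.

On $\om_3/2+\R\om_1$, the vertices have $x_1\equiv0$ or $\frac12$, with
$\theta_x=1232$ or $1342$. Condition ($b$) requires long roots. It holds for
$1342$, because $1000\in W_Y(1342)$. This gives the next to last row.

On $\om_2/2+\R\om_4$ and $\om_3/2+\R\om_4$, the vertices have
$x_4\in\frac14\Z$. Condition ($b$) requires $a+b=1232$ and $a_4=b_4=1$. This
excludes $x_4\in\frac12\Z$, where $\theta_x$ ends in $2$. So $z\equiv\pm x$ and
$(a,x)\equiv(b,z)\equiv\frac14$. On the first line $(1232,x)\equiv\frac12$,
which forces $z\equiv x\equiv\pm r_2$. The two signs are exchanged by
$s_{1110}\in W_J$, and the elements already belong to $[24;r_2,r_2]$. On the
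second line $(1232,x)\equiv0$, which forces $z\equiv-x$. Here ($b$) holds
because $0011\in W_Y(1231)$. This gives the last row.
\end{proof}

\rmk
The two cases excluded in \cite{CS2} can be checked directly. For affine $G_2$,
the reflection $s_{[\theta,1]}$ has length $11$ and non-movable endpoints
$\al_2$ and $[3\al_1+\al_2,1]$. The affine roots in their span form a system of
type $A_2$. For nonaffine $F_4$, the element $w_0\,s_1s_2s_1\,s_3s_4s_3$ has
length $18$ and non-movable endpoints $0100$ and $1121$. They are the simple
roots of a subsystem of type $B_2$, which therefore cannot be gathered.

\section{Types $E_7$ and $E_8$}

\begin{theorem}\label{COUNT}
The numbers of families of top dimension for $E_6,E_7,E_8$ are $18$, $524$ and
$574370$. In affine $E_8$, the proportion of minimal NGT among the elements of
length at most $L$ tends to $574370/|W(E_8)|^2$. In all other affine types it
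tends to zero.
\end{theorem}

\begin{proof}
Let $I$ be the set from (\ref{sets}). Then $Y$ is a $P^\vee$-translate of $V_I$,
and $W_J$ acts trivially on $(V_I+P^\vee)/Q^\vee$. So a family is given by $x$
modulo $Q^\vee$ and by $x-y$ modulo $P_I$. By Theorem \ref{MAIN},
$$
M_I=|P^\vee/Q^\vee|\,\sum N(a)N(a').
$$
The sum is over the ordered pairs $(a,a')=(a_H,a_{H'})$ satisfying ($b$) for
$Y=V_I$, and $N(a)$ is the number of shards with $a_H=a$ modulo $P_I$. For $E_6$
this gives $3\cdot2\cdot3=18$, by the previous section.

Put $m=5$ for $E_7$ and $m=7$ for $E_8$, and use the coordinates $\ep_i$ of
\cite{Bo}. The sum of the two roots in ($b$) has all its coefficients on $I$ at
least $2$, so it is $\theta$. It follows that $a_1=1$ and that $a$ is,
respectively,
$$
\tfrac12\Bigl(\ep_8-\ep_7-\ep_6+\sum_{i\le5}\si_i\ep_i\Bigr)
\qquad\text{or}\qquad
\tfrac12\Bigl(\ep_8+\sum_{i\le7}\si_i\ep_i\Bigr),
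$$
where $\si_i=\pm$, $\si_m=+$, and the number of minus signs is even. The root
$a'$ is obtained by reversing $\si_1,\ldots,\si_{m-1}$. We encode $a$ by the set
$$
\Lambda=\{1\le i\le m-2\mid\si_{i+1}=+\}.
$$
Then $a'$ corresponds to the complement $\Lambda^c$, and the two walls are full
exactly when $\Lambda$ and $\Lambda^c$ are nonempty.

The set $\la(s_a)\setminus\{a\}$ consists of the pairs $c,a-c$ of positive
roots. Exactly one root in each pair lies in the subsystem $D_m$ generated by
$\al_2,\ldots,\al_{m+1}$. These roots are $\si_i\ep_i+\ep_j$ with $i<j\le m$ and
$\si_j=+$. The character lattice of the torus $H/(P_I\cap a^\perp)$ is the root
lattice of $D_m$, which has index $2$ in $\Z^m$. The regions are open polytopes.
Therefore $2N(a)=(-1)^m\chi_c(U)$, where $\chi_c$ is the Euler characteristic
with compact support and
$$
U=\{u\in(\R/\Z)^m\mid u_i+u_j\ne0\ \text{ if }i<j\text{ and }\si_j=+\}.
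$$

Choose $u_m,u_{m-1},\ldots,u_1$ in turn. The next coordinate $u_i$ must avoid the
set $Z=\{-u_j\mid j>i,\ \si_j=+\}$. Let $h=|Z|$, and let $k$ be the number of
$t\in Z$ with $2t\ne0$. For such $t$ we have $-t\notin Z$. If $\si_i=-$, then
$Z$ does not change, and the allowed set has $\chi_c=-h$. If $\si_i=+$, then the
allowed set splits into three parts:
\begin{itemize}
\item $2k+2$ open arcs, which change $(k,h)$ to $(k+1,h+1)$;
\item $k$ points, which leave $(k,h)$ unchanged;
\item $2+k-h$ points with $2u_i=0$, which change $(k,h)$ to $(k,h+1)$.
\end{itemize}
Hence $2N(a)=(T_{\si_m}\cdots T_{\si_1}1)(0,0)$, where $T_-\phi=h\phi$ and
\begin{align*}
T_+\phi(k,h)={}&(2k+2)\,\phi(k+1,h+1)-k\,\phi(k,h)\\
&-(2+k-h)\,\phi(k,h+1).
\end{align*}
Since $T_+T_-\phi(0,0)=T_+\phi(0,0)$, the result $N(\Lambda)$ does not depend on
$m$. With complements taken in $\{1,\ldots,5\}$, the values are as follows.
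{\small
$$
\begin{array}{l|rrrrrrrr}
\Lambda&1&2&3&12&13&23&123&4\\ \hline
N(\Lambda)&1&3&7&7&17&31&51&15\\
N(\Lambda^c)&3341&2409&1629&1611&1105&705&391&979
\end{array}
$$
$$
\begin{array}{l|rrrrrrr}
\Lambda&14&24&34&124&134&234&1234\\ \hline
N(\Lambda)&37&69&115&117&201&307&441\\
N(\Lambda^c)&673&435&249&245&145&77&31
\end{array}
$$}%
The fifteen products add up to $287185$, so $M_I=574370$ for $E_8$. For $E_7$
the complements are taken in $\{1,2,3\}$, and
$$
M_I=2\cdot2\,(1\cdot31+3\cdot17+7\cdot7)=524.
$$

Finally, an element of $\tW$ whose translation part is conjugate to a dominant
$\mu$ has length $\sum\ell_i\mu_i+O(1)$. So the number of elements of length at
most $L$ has order $L^n$. For $E_8$ it is asymptotic to
$|W|^2L^8/(8!\prod\ell_i)$. Since $d<n$ in the other types, Theorem \ref{FAM}
completes the proof.
\end{proof}

\section{Arbitrary Coxeter groups}

Let $\cW$ be a Coxeter group of finite rank in its geometric representation,
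where $(\al_i,\al_j)=-\cos(\pi/m_{ij})$. The {\em support} of a root is the set
of simple roots occurring in it; it is connected. The height $\hgt$ is the sum of
the coefficients. A connected subdiagram $K$ is affine exactly when some
combination $\de$ of its simple roots, with positive coefficients, is orthogonal
to all of them. We use three standard facts.
\smallskip

($i$) The coefficients of a positive root are polynomials with non-negative
integral coefficients in the finitely many numbers
$\sin(k\pi/m_{ij})/\sin(\pi/m_{ij})\ge1$, where $0<k<m_{ij}<\infty$; see
\cite{Br}, or the induction in \cite[5.4]{Hu}. So the nonzero coefficients are at
least $1$, and there are finitely many positive roots of bounded height.

($ii$) A positive root $\eta$ {\em dominates} a positive root $\eta'$ if every
$\la$-set containing $\eta$ contains $\eta'$. One has $(\eta,\eta')\ge1$ if and
only if one of the two dominates the other \cite{BH}.

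($iii$) Any two roots from one $\la$-set satisfy $(\eta,\eta')>-1$. Otherwise
infinitely many roots would be their positive combinations.

\begin{theorem}\label{COX}
Consider the elements of $\cW$ with non-movable endpoints $\al,\be$ such that
$(\al,\be)<1$. All but finitely many of them lie in standard parabolic subgroups
of irreducible affine type. In particular, this holds for the minimal NGT.
\end{theorem}

\begin{lemma}\label{ROOTS}
All but finitely many positive roots $\eta$ such that $(\eta,\al_j)<1$ for all
$j$ have affine support.
\end{lemma}

\begin{proof}
Otherwise there is an infinite sequence of distinct such roots with the same
non-affine support $K$, for which $\eta/\hgt\eta$ tends to a limit $\xi$. By
($i$), $\hgt\eta\to\infty$. Hence $(\xi,\al_j)\le0$ for all $j$.

Write $\eta=h\xi+\zeta$, where $h$ is the largest number for which $\zeta$ has
non-negative coefficients. Then $h/\hgt\eta\to1$, so $\hgt\zeta=o(h)$. The
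coefficients of $\eta$ on $K$ are at least $1$, and therefore
$$
1=(\eta,\eta)=h(\eta,\xi)+(\eta,\zeta)\le h\sum_{j\in K}(\al_j,\xi)+\hgt\zeta.
$$
It follows that $(\al_j,\xi)=0$ for all $j\in K$. The vector $\xi$ is nonzero,
non-negative and supported in the connected diagram $K$. So all its coefficients
on $K$ are positive, and $K$ is affine. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COX}]
Suppose that there is an infinite sequence of such elements $w$, none lying in an
irreducible affine standard parabolic subgroup. Let $\eta\in\la(w)$. If
$(\eta,\al_j)\ge1$, then $\eta$ dominates $\al_j$. So $\al_j\in\la(w)$, and
$\al_j=\al$. If $(\eta,\be)\ge1$, then $\be$ dominates $\eta$, because $\be$ comes
last. Both cannot happen for one $\eta$, since $\be$ does not dominate $\al$.

The map $-w$ identifies $\la(w)$ with $\la(w^{-1})$ and exchanges the first and
the last root. Replacing $w$ by $w^{-1}$ if necessary, we may therefore assume
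that at least half of the roots in $\la(w)$ satisfy the hypothesis of Lemma
\ref{ROOTS}. Passing to a subsequence, we find an affine subdiagram $K$ such that
the number of roots in $\la(w)$ supported in $K$ tends to infinity.

These roots form $\la(u)$, where $w=w'u$ with $u\in\cW_K$ and $w'$ shortest in
$w\cW_K$. The only simple root in $\la(u)$ is $\al$. So, in the Euclidean
realization of $\cW_K$, the alcove $u^{-1}C_0$ lies in the cone bounded by the
other walls of $C_0$. Each hyperplane parallel to the wall $\al$ cuts off a
bounded part of this cone. Since $l(u)\to\infty$, the set $\la(u)$ contains a root
$\al+t\de$ with $t\to\infty$. By ($iii$),
\begin{equation}\label{last}
-1<(\al+t\de,\be)<1+t\,(\de,\be).
\end{equation}

Let $K'$ be the support of $\be$, and decompose $w=w''u'$ with respect to
$\cW_{K'}$ in the same way. Then $\be\in\la(u')$. As $\be$ is always the last root,
$w''=1$ and $w\in\cW_{K'}$. Hence $K'$ contains $\al$ and is not contained in $K$.
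Being connected, it contains a neighbor $j\notin K$ of $K$. All simple roots have
non-positive products with $\de$, so ($i$) gives $(\de,\be)\le(\de,\al_j)<0$. There
are finitely many possible $j$, and this contradicts (\ref{last}) for large $t$.
\end{proof}

\begin{corollary}
For any Coxeter group of finite rank, the series $\sum q^{l(w)}$ over the minimal
NGT is rational. It is a polynomial if and only if every connected affine
subdiagram has type $\widetilde A_n$ or $\widetilde B_2$. Otherwise the number of
minimal NGT of length at most $L$ is asymptotic to $cL^d$, where $c>0$ and $d$ is
the largest of the exponents of Theorem \ref{FAM} over these subdiagrams.
\end{corollary}

\begin{proof}
Distinct irreducible affine standard parabolic subgroups have finite intersection.
Apply Theorems \ref{FAM} and \ref{COX}.
\end{proof}

\rmk
The finite exceptional set in Theorem \ref{COX} can contain elements lying in no
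proper standard parabolic subgroup. Take $m_{01}=3$, $m_{02}=2$ and an even
$m_{12}=m\ge8$. Put $\ga=s_1s_2\cdots s_1(\al_0)$, with $m-1$ factors. Then
$(\ga,\al_0)<0$, $(\ga,\al_1)=\frac12$ and $(\ga,\al_2)=0$. So $s_\ga$ is a minimal
NGT with endpoints $\al_1$ and $\ga-\al_1$, although this diagram has no affine
subdiagrams.

\end{document}
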